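\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[margin=1.5in]{geometry}

\def \Z{\mathbb{Z}}
\def \R{\mathbb{R}}
\def \E{\mathcal{E}}
\def \fv{\mathfrak{v}}
\def \k{{\bf k}}
\def \PL{\operatorname{PL}}
\def \GL{\operatorname{GL}}
\def \Sym{\operatorname{Sym}}
\def \Trop{\operatorname{Trop}}
\def \Span{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{THM}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{DEFIN}{Definition}
\newtheorem*{REM}{Remark}

\begin{document}
\title{Toric vector bundles and piecewise linear valuations: a direct proof}
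\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh and Manon showed that toric vector bundles, taken up to pull-back by toric blowups, are classified by finite valuations with values in piecewise linear functions. We give a short self-contained proof, valid over any field. It does not use Klyachko's classification, equivariant triviality on affine charts, or maps to buildings. The valuation is read off from generators of the dual bundle, and the bundle is rebuilt from the observation that values which are all linear on a cone are totally ordered there. The classifications by piecewise linear maps and by tropical points follow as corollaries, the second with a corrected uniqueness statement.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
The aim of this note is to prove the classification of toric vector bundles by piecewise linear valuations, due to Kaveh and Manon \cite[Theorem 2]{KM}, directly from the definitions.

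We work over an arbitrary field $\k$. Let $T$ be a split torus with character lattice $M$ and cocharacter lattice $N$. A fan $\Sigma$ in $N_\R$ defines a toric variety $X_\Sigma \supset T$, and $x_0$ is the identity of $T$. By a \emph{toric vector bundle with fiber $E$} we mean a $T$-linearized vector bundle $\E$ on some $X_\Sigma$ whose fiber at $x_0$ is identified with a fixed vector space $E$ of dimension $r$.

On a fixed toric variety, these bundles were described by Kaneyama \cite{Kaneyama} using cocycles, and by Klyachko \cite{Klyachko} using filtrations of $E$ indexed by the rays. Payne \cite{Payne} interpolated these filtrations over the whole fan, and in \cite{KM-tpb} the result is viewed as a piecewise linear map to the cone over a Tits building. The theorem we are concerned with lets the fan vary. It is restated in \cite[Theorem 2.20]{KM-trop} and \cite[Theorem 2.17]{CHK}.

\smallskip
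\noindent \textbf{The classification by valuations.}
Write $\PL(N,\Z)$ for the set of integral piecewise linear functions on $N_\R$, ordered pointwise, with a largest element $\infty$ adjoined.

\begin{DEFIN}[Piecewise linear valuation]
A \emph{piecewise linear valuation} is a map $\fv: E \to \PL(N,\Z)$ which equals $\infty$ exactly at $0$ and satisfies
$$\fv(ce) = \fv(e), \qquad \fv(e+f) \geq \min(\fv(e), \fv(f))$$
for $e, f \in E$ and $c \in \k^*$. It is \emph{finite} if it has finitely many values.
\end{DEFIN}

Two toric vector bundles with fiber $E$ are \emph{equivalent} if their pull-backs to some common refinement of their fans are related by an equivariant isomorphism that is the identity on $E$.

\begin{THM}[Kaveh--Manon] \label{th-main}
There is a bijection $\E \mapsto \fv_\E$ from the equivalence classes of toric vector bundles with fiber $E$ on complete $T$-toric varieties to the finite piecewise linear valuations $E \to \PL(N,\Z)$.
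\end{THM}

If the isomorphism is allowed to act nontrivially on $E$, one obtains $\GL(E)$-orbits of valuations instead (Corollary \ref{cor-morphisms}).

\smallskip
\noindent \textbf{The proof and earlier work.}
The argument in \cite{KM} starts from Klyachko's equivalence of categories, which in turn rests on the equivariant triviality of bundles over affine charts. It rewrites Klyachko's filtrations as a piecewise linear map, and then matches such maps with valuations \cite[Theorem 3.7]{KM}. In this last step the fan is subdivided twice, first to make the values linear and then to order them, and the flags attached to different pieces are compared.

Two observations replace these steps.
\begin{itemize}
\item[(1)] \emph{Generators of the dual bundle are enough.} If homogeneous sections $\chi^{w_j}\ell_j$, with $w_j \in M$ and $\ell_j \in E^*$, generate $\E^\vee$ over the chart of a cone $\sigma$, we put $\fv_\E(e) = \min\{w_j \mid \ell_j(e) \neq 0\}$ on $\sigma$. The generators need not be a basis. Finiteness, invariance under pull-back and the fact that $\fv_\E$ determines $\E$ can all be read from this formula.
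\item[(2)] \emph{Linear values are automatically ordered.} If $\fv(e)$, $\fv(f)$ and $\fv(e+f)$ are linear on a cone, then $\fv(e)$ and $\fv(f)$ cannot cross there. So each cone of linearity carries a single flag in $E$.
\end{itemize}
The complete proof is Section \ref{sec-val}. Its only inputs are the definition of a toric variety, the weight decomposition of a torus representation, and the description of vector bundles on affine varieties by modules.

The other ingredients are borrowed. Describing equivariant sheaves by graded modules goes back to \cite{Klyachko} and \cite{Perling}. The module \eqref{equ-Rees} below is the Rees construction of \cite{KM-PL}, where valuations are also attached to general equivariant sheaves and bundles are characterized by linear adapted bases. Choosing a basis adapted to a flag is part of the proof in \cite{KM} as well. What we add is the use of (1) and (2), which we have not found in the literature.

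\smallskip
\noindent \textbf{Piecewise linear maps and tropical points.}
The paper \cite{KM} contains two more classifications, and Sections \ref{sec-plm} and \ref{sec-trop} deduce them from Section \ref{sec-val}. Neither section is needed for Theorem \ref{th-main}. We do not revisit the positivity criteria or the parliaments of polytopes in \cite{KM}.

\bigskip
\noindent{\bf Notation.}
\begin{itemize}
\item Fans are finite and rational, and their cones are strictly convex. Elements of $M$ are regarded as linear functions on $N_\R$, and $\min \emptyset = \infty$.
\item $\k[M]$ is the coordinate ring of $T$, with basis $\chi^m$, $m \in M$.
\item $U_\sigma$ is the affine chart of a cone $\sigma$. Its coordinate ring $A_\sigma$ is spanned by the $\chi^m$ with $m \geq 0$ on $\sigma$.
\item A \emph{monomial} in $\k[M] \otimes E$ is an element $\chi^m e = \chi^m \otimes e$, and likewise for $E^*$.
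\end{itemize}

\section{Preliminaries} \label{sec-prelim}
\subsection{Piecewise linear functions}
A function $N_\R \to \R$ lies in $\PL(N,\Z)$ when it agrees with an element of $M$ on each cone of some complete fan. Equivalently, it is linear on these cones and integer valued on $N$. Finitely many such functions are linear on the cones of one fan, namely a common refinement. A function which on each cone of a complete fan is the minimum, or the maximum, of finitely many elements of $M$ also lies in $\PL(N,\Z)$: cut the fan by the hyperplanes where two of these elements agree.

\subsection{Sections of toric vector bundles}
Let $\E$ be a toric vector bundle on $X_\Sigma$ with fiber $E$. The map $(t,e) \mapsto t \cdot e$ identifies $\E_{|T}$ with $T \times E$, with $T$ acting on the first factor only. The dual bundle is trivialized in the same way. Restricting sections to $T$ gives inclusions
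$$\Gamma(U_\sigma, \E) \subset \k[M] \otimes E, \qquad \Gamma(U_\sigma, \E^\vee) \subset \k[M] \otimes E^*,$$
and the pairing between these modules is the $\k[M]$-bilinear extension of the pairing between $E$ and $E^*$. We use two standard facts, both for $\E$ and for $\E^\vee$.
\begin{itemize}
\item[(F1)] The $A_\sigma$-module $\Gamma(U_\sigma,\E)$ is $T$-stable, hence spanned by monomials. Being finitely generated, it is generated by finitely many monomials.
\item[(F2)] Let $\pi: X_{\Sigma'} \to X_\Sigma$ come from a refinement, possibly $\Sigma' = \Sigma$, and let $\tau \in \Sigma'$ be contained in $\sigma \in \Sigma$. Then $\pi$ maps $U_\tau$ to $U_\sigma$, so generators of $\Gamma(U_\sigma,\E)$ over $A_\sigma$ also generate $\Gamma(U_\tau, \pi^*\E)$ over $A_\tau$.
\end{itemize}

\section{Toric vector bundles as finite valuations} \label{sec-val}
In this section we prove Theorem \ref{th-main}. All fans are complete. For a piecewise linear valuation $\fv$ and a cone $\sigma$, put
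\begin{equation} \label{equ-Rees}
R_\sigma(\fv) = \bigoplus_{u \in M} \chi^{-u} \otimes \{ e \in E \mid \fv(e) \geq u \text{ on } \sigma \} \subset \k[M] \otimes E.
\end{equation}
The sets in braces are subspaces, by the axioms of a valuation.

\subsection{The valuation of a bundle}

\begin{proposition} \label{prop-val}
Let $\E$ be a toric vector bundle on $X_\Sigma$ with fiber $E$. There is a finite piecewise linear valuation $\fv_\E$ such that, whenever monomials $\chi^{w_1}\ell_1, \ldots, \chi^{w_p}\ell_p$ generate $\Gamma(U_\sigma, \E^\vee)$ for some $\sigma \in \Sigma$, we have
\begin{equation} \label{equ-val}
\fv_\E(e) = \min\{ w_j \mid \ell_j(e) \neq 0 \} \quad \text{on } \sigma.
\end{equation}
It is unchanged by pull-back to a refinement, and for every $\sigma \in \Sigma$,
\begin{equation} \label{equ-sections}
\Gamma(U_\sigma, \E) = R_\sigma(\fv_\E).
\end{equation}
\end{proposition}
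\begin{proof}
Such generators exist by (F1). Let $\chi^w \ell$ be any monomial in $\Gamma(U_\sigma,\E^\vee)$ with $\ell(e) \neq 0$. Expressing it in the generators and evaluating at $e$ shows that $\chi^w$ is an $A_\sigma$-linear combination of the $\chi^{w_j}$ with $\ell_j(e) \neq 0$. Hence $w \geq w_j$ on $\sigma$ for one of these $j$. So the right side of \eqref{equ-val} is the minimum of $w$ over all such monomials, and does not depend on the generators. By (F2), the same generators may be used on each face of $\sigma$, and on each cone of a refinement that lies in $\sigma$. Thus the formulas \eqref{equ-val} agree on overlaps, define $\fv_\E(e) \in \PL(N,\Z)$, and are unchanged by pull-back.

The $\ell_j$ span the fiber $E^*$, so $\fv_\E(e) = \infty$ only for $e = 0$. The other two axioms hold because the $\ell_j$ are linear. The function $\fv_\E(e)$ depends only on which of finitely many linear forms vanish at $e$, so $\fv_\E$ is finite.

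Finally, since $\E = \E^{\vee\vee}$, a monomial $\chi^{-u}e$ is a section over $U_\sigma$ exactly when all its pairings $\ell_j(e)\chi^{w_j - u}$ lie in $A_\sigma$. By \eqref{equ-val}, this says that $\fv_\E(e) \geq u$ on $\sigma$. With (F1), this gives \eqref{equ-sections}.
\end{proof}

\subsection{The bundle of a valuation}

\begin{definition}[Splitting on a cone]
We say that $\fv$ \emph{splits on $\sigma$} if there are a basis $b_1, \ldots, b_r$ of $E$ and $u_1, \ldots, u_r \in M$ such that, for all scalars $c_i$,
\begin{equation} \label{equ-split}
\fv(c_1b_1 + \cdots + c_rb_r) = \min\{u_i \mid c_i \neq 0\} \quad \text{on } \sigma.
\end{equation}
\end{definition}

\begin{lemma} \label{lem-chain}
Let $\fv$ be a finite piecewise linear valuation. If $\fv(e)$ is linear on $\sigma$ for every $e \neq 0$, then $\fv$ splits on $\sigma$.
\end{lemma}
\begin{proof}
Restrict all functions to $\sigma$, and let $e, f \neq 0$. Wherever $\fv(e) < \fv(f)$, the inequalities
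$$\fv(e+f) \geq \min(\fv(e), \fv(f)), \qquad \fv(e) \geq \min(\fv(e+f), \fv(f))$$
force $\fv(e+f) = \fv(e)$. If this happens at one point, it happens on an open subset of $\sigma$, and then $\fv(e+f) = \fv(e)$ on all of $\sigma$ by linearity. If also $\fv(f) < \fv(e)$ at some point, then by symmetry $\fv(e) = \fv(e+f) = \fv(f)$ on $\sigma$, which is absurd. So any two values are comparable.

The values on nonzero vectors therefore form a chain $\phi_1 > \cdots > \phi_q$. The subspaces $F_j = \{e \mid \fv(e) \geq \phi_j\}$ form a flag, which starts at $F_0 = 0$ and ends at $F_q = E$. Extend a basis of $F_1$ to one of $F_2$, and so on up to $E$. Choose $u_i \in M$ equal to $\fv(b_i)$ on $\sigma$. A vector of value $\phi_j$ lies in $F_j \setminus F_{j-1}$, so it involves only basis vectors of value at least $\phi_j$, and at least one of value $\phi_j$. This is \eqref{equ-split}.
\end{proof}

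\begin{proposition} \label{prop-bundle}
If $\fv$ splits on every cone of $\Sigma$, then $\fv = \fv_\E$ for a toric vector bundle $\E$ on $X_\Sigma$ with fiber $E$.
\end{proposition}
\begin{proof}
Fix $\sigma \in \Sigma$, and take $b_i$, $u_i$ as in \eqref{equ-split}. For $e = \sum_i c_ib_i$ and $u \in M$ we have
$$\chi^{-u}e = \sum_i c_i \chi^{u_i - u} \cdot \chi^{-u_i}b_i.$$
By \eqref{equ-split}, the coefficients $c_i\chi^{u_i-u}$ all lie in $A_\sigma$ exactly when $\fv(e) \geq u$ on $\sigma$. Hence $R_\sigma(\fv)$ is the free $A_\sigma$-module with basis $\chi^{-u_i}b_i$. As \eqref{equ-split} also holds on any face $\tau$ of $\sigma$, the same elements form a basis of $R_\tau(\fv)$ over $A_\tau$. So the free sheaf on $U_\sigma$ defined by $R_\sigma(\fv)$ restricts on $U_\tau$ to the one defined by $R_\tau(\fv)$.

These identifications take place inside $\k[M] \otimes E$, so the sheaves glue to a vector bundle $\E$ on $X_\Sigma$ extending $T \times E$. The modules are $M$-graded, so the action of $T$ extends too. The module $\Gamma(U_\sigma,\E^\vee)$ has the dual basis $\chi^{u_i}b_i^*$, and for these generators \eqref{equ-val} becomes \eqref{equ-split}. Thus $\fv_\E = \fv$.
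\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{th-main}]
An equivariant isomorphism that is the identity on $E$ is the identity on $T \times E$, so it does not change the modules in \eqref{equ-val}. Pull-back does not change $\fv_\E$ either. Hence equivalent bundles have the same valuation.

Conversely, if two bundles have the same valuation, pull them back to a common refinement. By \eqref{equ-sections} they then have the same sections on every chart, as submodules of $\k[M] \otimes E$. So the identity of $T \times E$ extends to an equivariant isomorphism.

Finally, given a finite valuation $\fv$, take a complete fan $\Sigma$ on whose cones its finitely many values other than $\infty$ are linear. By Lemma \ref{lem-chain} and Proposition \ref{prop-bundle}, $\fv = \fv_\E$ for a bundle $\E$ on $X_\Sigma$.
\end{proof}

\begin{remark} \label{rem-support}
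By \eqref{equ-sections}, Klyachko's filtration at a ray with primitive vector $x$ consists of the subspaces $\{e \mid \fv_\E(e)(x) \geq i\}$. On a cone where $\E$ is equivariantly trivial, \eqref{equ-val} for the dual frame is the formula that defines the valuation in \cite{KM}. So the bijection is the same as theirs. Note also that completeness was never used. The same proofs apply to fans with any fixed support, with functions defined on that support.
\end{remark}

\begin{example}[Tangent bundle of projective space]
Let $N = \Z^n$, and let $m_1, \ldots, m_n$ be the standard basis of $M$. For the tangent bundle of $\mathbb{P}^n$ we have $E = \k^n$. Put $m_0 = 0$, and let $\sigma_i$ be the cone where $m_i = \min_j m_j$. On its chart, the cotangent bundle is generated by the forms $d\chi^{m_j - m_i} = \chi^{m_j-m_i} \otimes (m_j - m_i)$. Writing $e = (e_1, \ldots, e_n)$ and $e_0 = 0$, formula \eqref{equ-val} gives
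$$\fv_\E(e) = \min\{m_j - m_i \mid e_j \neq e_i\} \quad \text{on } \sigma_i.$$
For $n=2$ these are the functions listed in \cite[Example 3.11]{KM}.
\end{example}

\section{Morphisms and piecewise linear maps} \label{sec-plm}
We now fix the fan $\Sigma$ and recover the classification by piecewise linear maps \cite[Theorem 2.3]{KM}. By Remark \ref{rem-support}, $\Sigma$ need not be complete.

\begin{corollary}[Morphisms] \label{cor-morphisms}
Let $\E$, $\E'$ be toric vector bundles on $X_\Sigma$ with fibers $E$, $E'$. A linear map $F: E \to E'$ extends to an equivariant morphism $\E \to \E'$, necessarily unique, if and only if $\fv_{\E'}(F(e)) \geq \fv_\E(e)$ for all $e \in E$.
\end{corollary}
\begin{proof}
Over $T$ the morphism has to be $1 \otimes F$. By \eqref{equ-sections}, it extends exactly when it sends each $R_\sigma(\fv_\E)$ into $R_\sigma(\fv_{\E'})$, and the inequality ensures this. Conversely, suppose it extends, and let $e \neq 0$. Pull back to a refinement on whose cones $\fv_\E(e)$ is linear. If $\fv_\E(e) = u$ on such a cone $\tau$, then $\chi^{-u}e$ is a section over $U_\tau$. Hence so is $\chi^{-u}F(e)$, that is, $\fv_{\E'}(F(e)) \geq u$ on $\tau$.
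\end{proof}

Put $\Phi(x)(e) = \fv(e)(x)$. Then $\Phi$ is an integral piecewise linear map with respect to $\Sigma$, in the sense of \cite[Definition 2.1]{KM}, precisely when $\fv$ splits on every cone of $\Sigma$. Every such map arises from a finite valuation in this way. The next statement, together with Corollary \ref{cor-morphisms}, is therefore the asserted equivalence of categories.

\begin{corollary}[Bundles on a given fan]
A valuation comes from a toric vector bundle on $X_\Sigma$ if and only if it splits on every cone of $\Sigma$.
\end{corollary}
\begin{proof}
One direction is Proposition \ref{prop-bundle}. For the other we use the standard argument for equivariant triviality (see \cite[Proposition 2.1.1]{Klyachko} and \cite[Section 1.1]{KM-tpb}). Among monomial generators of $\Gamma(U_\sigma,\E^\vee)$, choose $r$ that form a basis of the fiber at a $\k$-point of the closed orbit of $U_\sigma$. The locus where they are dependent is closed and invariant, and it misses the closed orbit, so it is empty. Thus these $r$ monomials generate, and \eqref{equ-val} for them is a splitting of $\fv_\E$ on $\sigma$.
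\end{proof}

\section{Valuations and tropical points} \label{sec-trop}
Let $b_1, \ldots, b_s$ be nonzero vectors spanning $E$, and let $L$ be the kernel of the map $\k[y_1, \ldots, y_s] \to \Sym(E)$, $y_i \mapsto b_i$. It is generated by the linear relations among the $b_i$. A tuple $\phi = (\phi_1, \ldots, \phi_s)$ of elements of $\PL(N,\Z)$ belongs to $\Trop_{\PL(N,\Z)}(L)$ if, for every $\sum_\alpha C_\alpha y^\alpha \in L$ and every $\beta$ with $C_\beta \neq 0$,
\begin{equation} \label{equ-bend}
\sum_i \beta_i\phi_i \geq \min\Big\{ \sum_i \alpha_i \phi_i \;\Big|\; \alpha \neq \beta,~ C_\alpha \neq 0 \Big\}.
\end{equation}
The following is \cite[Theorem 4.5]{KM}, with uniqueness replaced by minimality. The formula in its proof is the usual way of passing from a point of a tropical linear space to a filtration.

\begin{corollary}[Tropical points]
Assume that no $\phi_i$ is $\infty$. Then $\phi \in \Trop_{\PL(N,\Z)}(L)$ if and only if some piecewise linear valuation sends $b_i$ to $\phi_i$ for all $i$. In that case there is a smallest such valuation. It is finite, and so defines a class of toric vector bundles. Every class arises in this way from a suitable spanning set.
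\end{corollary}
\begin{proof}
For $J \subset \{1, \ldots, s\}$, write $E_J = \Span\{b_j \mid j \in J\}$ and $\phi_J = \min_{j \in J}\phi_j$. Each of the two conditions implies that $\phi_i \geq \phi_J$ whenever $b_i \in E_J$. Assume this property and set
$$\fv(e) = \max\{\phi_J \mid e \in E_J\}.$$
This is a finite valuation: if $e \in E_J$ and $f \in E_{J'}$, then $e+f \in E_{J \cup J'}$, and $\phi_{J \cup J'} = \min(\phi_J, \phi_{J'})$. The assumed property gives $\fv(b_i) = \phi_i$. Any valuation with these values is at least $\phi_J$ on $E_J$, and hence at least $\fv$.

It remains to check \eqref{equ-bend} at each $x \in N_\R$. By Lemma \ref{lem-chain}, $\fv$ splits on a cone containing $x$, say in the basis $e_1, \ldots, e_r$. Give $e_i$ the weight $\fv(e_i)(x)$, and assign to a polynomial in $\Sym(E) = \k[e_1, \ldots, e_r]$ the least weight of its terms. This is a valuation of rings, and it sends $b_i$ to $\phi_i(x)$. Applying it to $C_\beta b^\beta = -\sum_{\alpha \neq \beta} C_\alpha b^\alpha$ gives \eqref{equ-bend} at $x$.

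For the last claim, start from any finite valuation, and let the $b_i$ include a splitting basis for each cone of a complete fan. With $\phi_i$ its values on the $b_i$, equation \eqref{equ-split} shows that it is at most $\fv$. By minimality it equals $\fv$.
\end{proof}

\begin{remark}
Uniqueness does not hold without minimality. Let $b_1, b_2$ be a basis of $E = \k^2$, so that $L = 0$, and let $\phi = (0,0)$. For any $\psi \in \PL(N,\Z)$ with $0 \leq \psi \neq \infty$, assign the value $\psi$ to the nonzero multiples of $b_1+b_2$, and the value $0$ to all other nonzero vectors. Each choice of $\psi$ gives a different finite valuation extending $\phi$.
\end{remark}

\begin{thebibliography}{KM24}

\bibitem[CHK26]{CHK} S. Chong, S. Huang, K. Kaveh, \emph{Note on Euler characteristic of a toric vector bundle}, arXiv:2601.22514.

\bibitem[Kan75]{Kaneyama} T. Kaneyama, \emph{On equivariant vector bundles on an almost homogeneous variety}, Nagoya Math. J. 57 (1975), 65--86.

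\bibitem[KM19]{KM-PL} K. Kaveh, C. Manon, \emph{Toric flat families, valuations, and applications to projectivized toric vector bundles}, arXiv:1907.00543.

\bibitem[KM22]{KM-tpb} K. Kaveh, C. Manon, \emph{Toric principal bundles, piecewise linear maps and Tits buildings}, Math. Z. 302 (2022); arXiv:1806.05613.

\bibitem[KM23]{KM} K. Kaveh, C. Manon, \emph{Toric vector bundles, valuations and tropical geometry}, arXiv:2304.11211.

\bibitem[KM24]{KM-trop} K. Kaveh, C. Manon, \emph{Tropical vector bundles and matroids}, arXiv:2405.03576.

\bibitem[Kly90]{Klyachko} A. A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. 35 (1990), 337--375.

\bibitem[Pay09]{Payne} S. Payne, \emph{Toric vector bundles, branched covers of fans, and the resolution property}, J. Algebraic Geom. 18 (2009), 1--36.

\bibitem[Per04]{Perling} M. Perling, \emph{Graded rings and equivariant sheaves on toric varieties}, Math. Nachr. 263/264 (2004), 181--197.

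\end{thebibliography}

\end{document}
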